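\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\wF}{\widetilde F}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof of the Fatou theorem for $F$-harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alvarez's Fatou theorem describes the nontangential limits of a quotient of two
$F$-harmonic functions on the universal cover of a closed manifold of negative
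curvature. We give a short proof of the full statement. Along a geodesic ray,
an $F$-harmonic function is comparable to a weighted sum of the masses of nested
caps at infinity, and shifting the index of this sum costs only a constant.
Thanks to this, the finite Vitali covering argument replaces the whole theory of
differentiation of measures on the boundary. The only input from thermodynamic
formalism is the existence of Ledrappier's measures.
\end{abstract}

\section{Introduction}

\paragraph{$F$-harmonic functions.}
Let $M$ be a closed Riemannian manifold of negative sectional curvature, $N$ its
universal cover, $N(\infty)$ the sphere at infinity and $o\in N$ a base point.
A H\"older continuous potential $F:T^1M\to\R$, with lift $\wF$ and pressure
$P(F)$, determines the \emph{Gibbs kernel}
\[
k^F(y,z;\zeta)=\exp\Big[\int_\zeta^z\wF-\int_\zeta^y\wF-P(F)\,\beta_\zeta(y,z)\Big],
\]
where $\beta$ is the Busemann cocycle (see \S\ref{s:kernel}). To each finite
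Radon measure $\mu$ on $N(\infty)$ we attach the function
\[
h_\mu(z)=\int_{N(\infty)}k^F(o,z;\zeta)\,d\mu(\zeta),\qquad z\in N.
\]
For $\mu\neq0$ these are the \emph{$F$-harmonic functions} of Alvarez \cite{Al},
who met them as densities of the limits of equidistribution problems in
foliations. They include the positive harmonic functions of $N$, for a suitable
$F$, but in general they are not defined by any equation.

\paragraph{A theorem \`a la Fatou.}
A sequence of $N$ converges \emph{nontangentially} to $\xi\in N(\infty)$ when it
tends to $\xi$ within a bounded distance of the ray $[o,\xi)$. Our purpose is to
reprove the main theorem of \cite{Al}, which extends Doob's relative Fatou
theorem \cite{D}.

\begin{maintheorem}[Alvarez]\label{t:main}
Let $M$, $N$ and $F$ be as above. Let $\eta_1,\eta_2$ be nonzero finite Radon
measures on $N(\infty)$, put $h_i=h_{\eta_i}$, and let $\eta_1=f\eta_2+\eta_s$
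be the Lebesgue decomposition of $\eta_1$ with respect to $\eta_2$. Then, as
$z\to\xi$ nontangentially,
\begin{enumerate}
\item $h_1(z)/h_2(z)\to f(\xi)$ for $\eta_2$-almost every $\xi$;
\item $h_1(z)/h_2(z)\to\infty$ for $\eta_s$-almost every $\xi$.
\end{enumerate}
\end{maintheorem}

Roblin \cite{R} and Paulin--Pollicott--Schapira \cite[Theorem 11.6]{PPS} proved
such a theorem for densities invariant under a group of isometries. For arbitrary
measures, the only proof we know of is that of \cite{Al}. It bounds $h_1/h_2$ by a
maximal function, using the shadow lemma and an estimate on Poincar\'e series.
It then treats continuous, integrable and singular data in turn, first with a
special denominator and then with a general one. Underneath lie a differentiation
theorem and a weak type inequality for arbitrary Radon measures on $N(\infty)$.
These are imported from Besicovitch's theory in $\R^n$ through the embedding
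theorems of Assouad and Bonk--Schramm. That transfer is delicate for measures which
are not doubling, since Besicovitch's covering property is not stable under
bilipschitz changes of distance \cite[Theorem 1.6]{LR}. None of these steps is
needed here.

\paragraph{The method.}
Each $\xi\in N(\infty)$ has a natural sequence of neighbourhoods
$H_0\supset H_1\supset\cdots$, which we call caps. At the $n$-th point of a
subdivision of $[o,\xi)$ we show that
\[
\frac{h_\mu}{h_\eta}\quad\text{is comparable to}\quad
\frac{\sum_{j\le n}A_j\,\mu(H_j)}{\sum_{j\le n}A_j\,\eta(H_j)},
\]
with positive weights such that $A_j/A_{j-1}$ is bounded. It is therefore enough
to compare $\mu(H_j)$ with the $\eta$-mass of the \emph{previous} cap $H_{j-1}$,
and Vitali's argument does this for any two measures. The outcome is the single
inequality $\limsup h_\mu/h_\eta\le C\,d\mu/d\eta$, which contains both parts of
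Theorem~\ref{t:main}. The uniqueness results \cite[Theorems B and C]{Al}, which are
deduced there from Theorem~\ref{t:main}, benefit from the same simplification.

Several ideas are borrowed. Cutting the integral along nested sets, and using
Ledrappier's measure to bound the denominator from below, come from
\cite[\S\S4--5]{Al}. Enlarging the set in the denominator, so that Vitali's lemma
can replace Besicovitch's, is a known device of analysis without doubling; see
Nazarov--Treil--Volberg \cite{NTV}. Caps appear in Schapira's work \cite{S}, and
Vitali's argument for shadows in \cite{R}. The proof of Lemma~\ref{l:sum} uses the
mechanism of Sullivan's shadow lemma \cite{Su}; a related disjointness argument
occurs in \cite[Lemma 3.3]{FLW}. What we add is the observation that the kernel
absorbs the enlargement, and the short route to the theorem that this opens.

\paragraph{Outline of the paper.}
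Section~\ref{s:gibbs} lists the classical facts we use and proves two estimates on
the kernel. Section~\ref{s:caps} contains the covering argument. In
Section~\ref{s:reduction} we state the key proposition and derive
Theorem~\ref{t:main} from it. The proposition is proved in Section~\ref{s:key}.

\section{The Gibbs kernel}\label{s:gibbs}

We write $X\asymp Y$ when $C^{-1}Y\le X\le CY$ for a constant $C$ depending only on
$M$, $F$ and $o$, and $X\asymp_rY$ when $C$ may also depend on $r$.

\subsection{Geometric background}

Let $d$ be the distance of $N$ and $g_t$ the geodesic flow of $T^1N$. Geodesics have
unit speed. For $v\in T^1_xN$ and $\zeta\in N(\infty)$, the angle $\angle(v,\zeta)$
between $v$ and $[x,\zeta)$ is continuous in $(v,\zeta)$. The Busemann cocycle is
$\beta_\zeta(y,z)=\lim\,(d(w,z)-d(w,y))$, where $w$ tends to $\zeta$ along a ray, and we
put $b_\zeta=\beta_\zeta(o,\cdot)$. We use three textbook facts (see
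\cite{BGS,BH,HI}).

\begin{itemize}
\item[(G1)] The function $b_\zeta$ is convex and $1$-Lipschitz, with derivative
$-\cos\angle(v,\zeta)$ in the direction $v$. The angle $\angle(g_tv,\zeta)$ is
strictly increasing in $t$, unless it is identically $0$ or $\pi$.
\item[(G2)] There is $\delta>0$ such that, whenever $p,y\in N$ and
$w\in N\cup N(\infty)$ satisfy $\angle_p(y,w)\ge\pi/2$, the geodesic from $y$ to $w$
passes within $\delta$ of $p$. (If the curvature is at most $-a^2$, comparison with
the hyperbolic plane gives $\delta=1/a$.)
\item[(G3)] Every orbit of $\pi_1(M)$ in $N(\infty)$ is dense.
\end{itemize}

Throughout the paper we put $\ell=7\delta$. For $\xi\in N(\infty)$ and an integer
$j\ge0$, we denote by $\xi_j$ the point of $[o,\xi)$ at distance $j\ell$ from $o$.

\subsection{Distortion}\label{s:kernel}

For $x,y\in N$, integrate along the directed segment from $x$ to $y$ and set
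\[
G(x,y)=\exp\int_x^y\big(\wF-P(F)\big).
\]
Thus $G(x,z)=G(x,y)G(y,z)$ when $y\in[x,z]$; in general $G$ is not symmetric. The
standard distortion estimate \cite[Lemma 3.2]{PPS} reads
\begin{equation}\label{e:dist}
G(x,y)\asymp_rG(x',y')\qquad\text{if } d(x,x')\le r\text{ and }d(y,y')\le r.
\end{equation}
It holds because $\wF$ is bounded and H\"older, and two such segments are
exponentially close away from their ends. The definition of the Gibbs kernel means that
\[
k^F(y,z;\zeta)=\lim_{w\to\zeta}\frac{G(w,z)}{G(w,y)},
\]
where $w$ moves along any ray ending at $\zeta$. This gives the cocycle relation
$k^F(x,z;\zeta)=k^F(x,y;\zeta)\,k^F(y,z;\zeta)$ and, with \eqref{e:dist}, the Harnack
inequalities
\begin{equation}\label{e:harnack}
k^F(y,z;\zeta)\asymp_r1\quad\text{and}\quad h_\mu(y)\asymp_rh_\mu(z)
\qquad\text{if } d(y,z)\le r.
\end{equation}

\begin{lemma}\label{l:obtuse}
If $y=p$ or $\angle_p(y,\zeta)\ge\pi/2$, then $k^F(p,y;\zeta)\asymp G(p,y)$.
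\end{lemma}

\begin{proof}
Let $w\in(p,\zeta)$. By (G2) some $p'\in[w,y]$ is within $\delta$ of $p$, so that
$G(w,y)=G(w,p')G(p',y)\asymp G(w,p)G(p,y)$ by \eqref{e:dist}. Divide by $G(w,p)$ and
let $w\to\zeta$.
\end{proof}

\subsection{Ledrappier's measures}

The value of the pressure matters only through the following existence theorem
(\cite{L}; see also \cite[\S3.6 and Theorem 6.1]{PPS}).

\begin{theorem}[Ledrappier]
There are nonzero finite measures $(\nu_x)_{x\in N}$ on $N(\infty)$ such that
$\gamma_*\nu_x=\nu_{\gamma x}$ and $d\nu_y=k^F(x,y;\cdot)\,d\nu_x$ for all $x,y\in N$ and
$\gamma\in\pi_1(M)$.
\end{theorem}

Put $\nu=\nu_o$, normalized to have mass $1$. Its support is invariant under $\pi_1(M)$, so it
is all of $N(\infty)$ by (G3). The function $h_\nu(z)=\mass(\nu_z)$ is invariant too, so
\eqref{e:harnack} and the compactness of $M$ give
\begin{equation}\label{e:mass}
h_\nu(z)=\mass(\nu_z)\asymp1.
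\end{equation}

\begin{lemma}\label{l:sum}
There is a constant $C_0$ such that, for every geodesic $c$ and every $n\ge0$, the points
$x_j=c(j\ell)$ satisfy
\[
\sum_{j=0}^nG(x_j,x_n)\le C_0\qquad\text{and}\qquad G(x_0,x_n)\le\frac{C_0^2}{n+1}.
\]
\end{lemma}

\begin{proof}
For $v\in T^1_xN$ consider the band
\[
S(v)=\{\zeta\in N(\infty):\ \angle(g_{-\ell}v,\zeta)<\pi/2<\angle(v,\zeta)\}.
\]
By (G1) it contains the end of any ray orthogonal to $g_{-\ell/2}v$, and the condition
defining it is open in $(v,\zeta)$. Hence $v\mapsto\nu(S(v))$ is positive and lower
semicontinuous, and so has a positive lower bound on each compact set. By
\eqref{e:harnack} the same is true of $v\mapsto\nu_x(S(v))$. The latter function is
invariant under $\pi_1(M)$, so it has a positive lower bound on all of $T^1N$.

The bands $S_j=S(\dot c(j\ell))$ are pairwise disjoint by (G1). For $j\le n$ and
$\zeta\in S_j$, Lemma~\ref{l:obtuse} gives $k^F(x_j,x_n;\zeta)\asymp G(x_j,x_n)$. Therefore
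\[
\mass(\nu_{x_n})\ \ge\ \sum_{j=0}^n\int_{S_j}k^F(x_j,x_n;\zeta)\,d\nu_{x_j}(\zeta)
\ \asymp\ \sum_{j=0}^nG(x_j,x_n),
\]
and \eqref{e:mass} yields the first inequality. In particular $G(x_0,x_j)\le C_0$ for all
$j\ge0$. Summing $G(x_0,x_n)=G(x_0,x_j)G(x_j,x_n)\le C_0\,G(x_j,x_n)$ over $0\le j\le n$
yields the second.
\end{proof}

\section{Caps and upper densities}\label{s:caps}

\subsection{Caps}

The \emph{caps} of $\xi\in N(\infty)$ are $H_0(\xi)=N(\infty)$ and
\[
H_j(\xi)=\{\zeta\in N(\infty):\ \angle_{\xi_j}(\xi,\zeta)<\pi/2\},\qquad j\ge1.
\]
They are open, contain $\xi$, and decrease with $j$ by (G1).

\begin{lemma}\label{l:caps}
The caps of $\xi$ form a basis of neighbourhoods of $\xi$. Moreover, if $i\ge j\ge1$ and
$H_i(\xi')$ meets $H_j(\xi)$, then $H_i(\xi')\subset H_{j-1}(\xi)$.
\end{lemma}

\begin{proof}
If $j\ge1$ and $\zeta\in H_j(\xi)$, then by (G2) the ray $[o,\zeta)$ has a point within $\delta$
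of $\xi_j$, and this point is within $\delta$ of $\zeta_j$. So
\begin{equation}\label{e:close}
\zeta\in H_j(\xi)\quad\Longrightarrow\quad d(\xi_j,\zeta_j)\le2\delta.
\end{equation}
Comparison with the Euclidean plane then gives
$\sin\big(\frac12\angle_o(\xi,\zeta)\big)\le\delta/(j\ell)$, which proves the first assertion.

For the second, let $\zeta\in H_i(\xi')\subset H_j(\xi')$. As $H_j(\xi')$ meets $H_j(\xi)$,
three applications of \eqref{e:close} give $d(\xi_j,\zeta_j)\le6\delta<\ell$. Since $b_\zeta$ is
$1$-Lipschitz and vanishes at $o$,
\[
b_\zeta(\xi_j)<b_\zeta(\zeta_j)+\ell=-(j-1)\ell\le b_\zeta(\xi_{j-1}).
\]
By convexity, the derivative of $b_\zeta$ at $\xi_{j-1}$ in the direction of $\xi$ is negative.
Hence $\zeta\in H_{j-1}(\xi)$ by (G1).
\end{proof}

\subsection{The covering argument}

Let $\mu$ and $\eta\ne0$ be finite Radon measures on $N(\infty)$. We write $d\mu/d\eta$ for the
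density of the absolutely continuous part of $\mu$ with respect to $\eta$. For
$\xi\in\supp\eta$, define
\[
D_{\mu/\eta}(\xi)=\limsup_{j\to\infty}\frac{\mu(H_j(\xi))}{\eta(H_{j-1}(\xi))}.
\]
Note the shift of index. This is a Borel function, because the mass of $H_j(\xi)$ is lower
semicontinuous in $\xi$.

\begin{lemma}\label{l:density}
We have $D_{\mu/\eta}\le d\mu/d\eta<\infty$ at $\eta$-almost every point.
\end{lemma}

\begin{proof}
Let $Z$ be an $\eta$-null Borel set carrying the singular part of $\mu$. By inner regularity it is
enough to prove that $\eta(K)=0$ whenever $0<s<t$ are rational and $K\subset\supp\eta\setminus Z$ is
a compact set on which $d\mu/d\eta\le s$ and $D_{\mu/\eta}>t$.

Let $U\supset K$ be open. Each $\xi\in K$ has a cap $H_j(\xi)\subset U$, with $j\ge1$, such that
\[
t\,\eta(H_{j-1}(\xi))\le\mu(H_j(\xi)).
\]
Cover $K$ by finitely many of these caps. Examine them in order of increasing index $j$, and keep a
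cap if it is disjoint from all those already kept. A discarded cap meets a kept cap of smaller or
equal index. So, by Lemma~\ref{l:caps}, the sets $H_{j-1}(\xi)$ associated with the kept caps
$H_j(\xi)$ cover $K$. Summing over the kept caps, which are disjoint subsets of $U$, we get
$t\,\eta(K)\le\mu(U)$. Taking the infimum over $U$ gives
$t\,\eta(K)\le\mu(K)\le s\,\eta(K)$, whence $\eta(K)=0$.
\end{proof}

\section{Reduction to a one-sided inequality}\label{s:reduction}

\subsection{The key proposition}

\begin{proposition}\label{p:key}
There are constants $C_r$, $r>0$, with the following property. Let $\mu$ and $\eta\neq0$ be finite
Radon measures on $N(\infty)$. Then for $\eta$-almost every $\xi$, for every $r>0$ and every sequence
$z_i\to\xi$ staying within distance $r$ of $[o,\xi)$,
\[
\limsup_{i\to\infty}\frac{h_\mu(z_i)}{h_\eta(z_i)}\le C_r\,\frac{d\mu}{d\eta}(\xi).
\]
\end{proposition}

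\subsection{Proof of Theorem \ref{t:main}}

We argue as for Lebesgue points. For a rational number $q$, put $\mu_q=|f-q|\,\eta_2+\eta_s$. Then
$|h_1-qh_2|\le h_{\mu_q}$ and $d\mu_q/d\eta_2=|f-q|$. Apply Proposition~\ref{p:key} to the countably
many pairs $(\mu_q,\eta_2)$. For $\eta_2$-almost every $\xi$, every sequence $z_i\to\xi$ within
distance $r$ of $[o,\xi)$ satisfies
\[
\limsup_{i\to\infty}\Big|\frac{h_1(z_i)}{h_2(z_i)}-f(\xi)\Big|\le(C_r+1)\,|f(\xi)-q|
\qquad\text{for all rational }q.
\]
Letting $q\to f(\xi)$ proves the first assertion.

For the second we may assume $\eta_s\ne0$. Since $d\eta_2/d\eta_s=0$, Proposition~\ref{p:key} shows that
$h_2/h_{\eta_s}$ tends nontangentially to $0$ at $\eta_s$-almost every point. As
$h_1\ge h_{\eta_s}$, the quotient $h_1/h_2$ tends to infinity there.\qed

\section{Proof of the key proposition}\label{s:key}

Fix $\xi\in N(\infty)$, write $H_j=H_j(\xi)$, and set
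\[
A_j=\frac1{G(o,\xi_j)\,G(\xi_j,o)},\qquad \Sigma_n(\mu)=\sum_{j=0}^nA_j\,\mu(H_j).
\]

\paragraph{An $F$-harmonic function as a sum over caps.}
The constants in the next lemma do not depend on $\xi$, $n$ or $\mu$.

\begin{lemma}\label{l:formula}
We have $h_\mu(\xi_n)\asymp G(o,\xi_n)\,\Sigma_n(\mu)$.
\end{lemma}

\begin{proof}
Given $\zeta\in N(\infty)$, let $m$ be the largest $j\le n$ such that $\zeta\in H_j$. Either $m=0$ or
$\angle_{\xi_m}(o,\zeta)>\pi/2$, so Lemma~\ref{l:obtuse} gives
$k^F(\xi_m,o;\zeta)\asymp G(\xi_m,o)$. We also have
$k^F(\xi_m,\xi_n;\zeta)\asymp G(\xi_m,\xi_n)$. This is trivial if $m=n$. Otherwise
$\zeta\notin H_{m+1}$, so Lemma~\ref{l:obtuse} applies with $p=\xi_{m+1}$ and $y=\xi_n$, and
\eqref{e:dist} and \eqref{e:harnack} allow us to replace $\xi_{m+1}$ by $\xi_m$. By the cocycle relation,
\[
k^F(o,\xi_n;\zeta)=\frac{k^F(\xi_m,\xi_n;\zeta)}{k^F(\xi_m,o;\zeta)}
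\asymp\frac{G(\xi_m,\xi_n)}{G(\xi_m,o)}=G(o,\xi_n)\,A_m.
\]
Next, Lemma~\ref{l:sum}, applied to the geodesic through $o$ and $\xi$ with each of its two
orientations, gives
\[
1\le\sum_{j=0}^m\frac{A_j}{A_m}=\sum_{j=0}^mG(\xi_j,\xi_m)\,G(\xi_m,\xi_j)\le C_0^2.
\]
Hence $A_m\asymp\sum_{j=0}^mA_j=\sum_{j=0}^nA_j\mathbf 1_{H_j}(\zeta)$. It remains to integrate with
respect to $\mu$.
\end{proof}

\paragraph{End of the proof.}
By Lemma~\ref{l:density}, $\eta$-almost every $\xi$ satisfies both
\[
D_{\mu/\eta}(\xi)\le\frac{d\mu}{d\eta}(\xi)<\infty\qquad\text{and}\qquad D_{\nu/\eta}(\xi)<\infty,
\]
where $\nu$ is Ledrappier's measure. Fix such a point. Since $F$ is bounded, $A_j\le C_1A_{j-1}$ with
$C_1=\exp(2\ell\sup|F-P(F)|)$. If $\sigma$ is a finite measure and $t>D_{\sigma/\eta}(\xi)$, we thus have
$A_j\,\sigma(H_j)\le C_1t\,A_{j-1}\,\eta(H_{j-1})$ for all large $j$, and so
\begin{equation}\label{e:shift}
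\Sigma_n(\sigma)\le C_1t\,\Sigma_n(\eta)+O(1)\qquad\text{as }n\to\infty.
\end{equation}

First take $\sigma=\nu$. By Lemma~\ref{l:formula} and \eqref{e:mass} we have
$\Sigma_n(\nu)\asymp1/G(o,\xi_n)$, which tends to infinity by Lemma~\ref{l:sum}. So \eqref{e:shift} forces
$\Sigma_n(\eta)\to\infty$.

Now take $\sigma=\mu$, divide \eqref{e:shift} by $\Sigma_n(\eta)$, let $n\to\infty$, and let $t$ decrease to
$D_{\mu/\eta}(\xi)$. By Lemma~\ref{l:formula},
\[
\limsup_{n\to\infty}\frac{h_\mu(\xi_n)}{h_\eta(\xi_n)}
\asymp\limsup_{n\to\infty}\frac{\Sigma_n(\mu)}{\Sigma_n(\eta)}\le C_1\,\frac{d\mu}{d\eta}(\xi).
\]
Finally, if $z_i\to\xi$ within distance $r$ of $[o,\xi)$, then $d(z_i,\xi_{n_i})\le r+\ell$ for some integers
$n_i\to\infty$. By \eqref{e:harnack}, the values of $h_\mu/h_\eta$ at $z_i$ and at $\xi_{n_i}$ agree up to a
factor bounded in terms of $r$. This proves Proposition~\ref{p:key}.\qed

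\end{document}
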